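\documentclass[prl,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ba}{\mathbf{a}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Exact laws for the three-body loss of an impurity atom with unequal scattering lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive exact results for the threshold three-body loss of an impurity atom in an ultracold gas, for arbitrary masses and unequal scattering lengths. In zero-range theory, the loss line shape at any set of scattering lengths determines the line shape with all signs reversed. For scattering lengths of one sign, one amplitude and one phase describe both the Efimov resonances and the total loss in the presence of up to three weakly bound dimers. The two period-averaged rates differ by an explicit quartic polynomial. We bound the amplitude from both sides, and find its asymptotic form for two bosons and an impurity with widely separated scattering lengths. The known analytic rates, which allow only one scattering length, are special cases.
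\end{abstract}
\maketitle

Single atoms immersed in an ultracold gas serve as local probes and as building blocks for polaron physics, and three-body recombination limits the time available for these applications. Spethmann \emph{et al.} isolated one recombination channel by counting Cs atoms in a Rb gas and found the Rb-Rb-Cs coefficient $L_3=(5\pm2)\times10^{-26}\,$cm$^6$s$^{-1}$ \cite{Spethmann}. Other spin states were measured later \cite{Hohmann}. Such a collision involves two different scattering lengths, and two different dimers can be formed.

Analytic threshold rates are known for three identical bosons \cite{Macek,Gogolin,Petrov}, and for an impurity and two bosons that do not interact with each other \cite{Helfrich}. Both problems have one scattering length and reduce to one integral equation. The coupled equations for unequal scattering lengths have been solved numerically \cite{Braaten,PetrovWerner}, or to first order in the boson-boson scattering length \cite{Acharya}. There are also scaling laws with undetermined prefactors and phases \cite{DIncao}, and a semiclassical model \cite{Giannakeas}.

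Here, we obtain exact relations and explicit bounds for the coupled problem, at all mass ratios and all ratios of the scattering lengths. We take from earlier work Efimov's radial law \cite{Efimov,Review}, and the use of Mellin transforms and analytic continuation in the single-channel solutions \cite{Macek,Gogolin,Petrov,Helfrich}. The new steps are a reflection and a conserved bilinear form that can be used without solving the equations. The work is analytic and contains no new measurement.

We consider three atoms with zero-range interactions at zero collision energy. Let $(j,k,l)$ be a permutation of $(1,2,3)$, and let the pair $(k,l)$ have scattering length $a_j$ and reduced mass $\mu_j$. We define
\begin{equation}
\mu=\sqrt{\frac{m_1m_2m_3}{m_1+m_2+m_3}},\qquad
\ell_j=a_j\sqrt{\frac{\mu_j}{\mu}},\qquad
v_j=a_j(a_k+a_l),\qquad
\tan\beta_{jk}=\frac{\mu}{m_l},
\end{equation}
and the symmetric matrix $\lambda(s)=1-\kappa(s)$, with
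\begin{equation}
\kappa_{jj}=0,\qquad
\kappa_{jk}(s)=\frac{2\sin(\beta_{jk}s)}{s\cos(\pi s/2)\sin2\beta_{jk}} .
\end{equation}
The Efimov exponent $s_0>0$ solves $\det\lambda(is_0)=0$. If one scattering length vanishes, its component is dropped throughout. We also need the polynomial
\begin{equation}
W=-v^T\lambda(0)v
=4a_1a_2a_3(a_1+a_2+a_3)+2\sum_{j<k}\Big(\frac{2\beta_{jk}}{\sin2\beta_{jk}}-1\Big)v_jv_k ,
\label{W}
\end{equation}
which is positive when the $a_j$ have a common sign. Up to a mass factor, it is the known coefficient of the logarithm in the zero-energy wave function \cite{Wu,WangTan}.

For distinguishable atoms, the event rate per volume is $L_3n_1n_2n_3$. If atoms 1 and 2 belong to one thermal Bose gas of density $n$, pair counting and bunching cancel, and an impurity is lost at the rate $L_3n^2$, as in Ref.~\cite{Spethmann}. We write $L_3=(32\pi^2\hbar/\mu)\,\cL$. Short distances enter through the usual three-body parameter and the inelasticity $\eta>0$ \cite{Review}, which we hold fixed.

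Our main result is that, for any signs of $\ba=(a_1,a_2,a_3)$, the total loss obeys
\begin{equation}
\cL(\pm\ba)=\frac{B\sinh2(\eta+\eta_\pm)\pm C\sin2\theta}{\cosh2(\eta+\eta_\pm)-\cos2\theta}+E_\pm ,
\qquad \eta_++\eta_-=\pi s_0,\qquad E_++E_-=-W .
\label{mirror}
\end{equation}
The real numbers $B$, $C$, $E_\pm$ and $\eta_\pm\ge0$ depend only on masses and scattering lengths, while $\theta$ contains the three-body parameter. Under $\ba\to\xi\ba$ with $\xi>0$, the coefficients $B$, $C$, $E_\pm$ scale as $\xi^4$, the $\eta_\pm$ are unchanged, and $\theta$ advances by $s_0\ln\xi$. The form of each line shape is the radial law. The new content is that the two share $B$, $C$ and $\theta$ and obey the two sum rules.

If all $a_j>0$, then $\eta_-=C=E_-=0$, so that
\begin{equation}
\cL(-\ba)=\frac{B\sinh2\eta}{\cosh2\eta-\cos2\theta},\qquad
\cL(\ba)=\frac{B\sinh2(\eta+\pi s_0)}{\cosh2(\eta+\pi s_0)-\cos2\theta}-W .
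\label{same}
\end{equation}
In this case the amplitude satisfies
\begin{gather}
W\;\le\;B\tanh\pi s_0\;\le\;\tanh^2\frac{\pi s_0}{2}\,
\exp\int_{-\infty}^{\infty}\frac{\ln Q(\omega)\,d\omega}{2\cosh\pi\omega},
\label{bounds}\\
Q(\omega)=\Big(\sum_j\frac{v_j^2}{|\ell_j|}\Big)
\sum_k|\ell_k|\,\big|[\lambda(\tfrac12+i\omega)v]_k\big|^2 .\nonumber
\end{gather}

To derive these statements, we use Jacobi vectors $\mathbf x_j$ (pair) and $\mathbf y_j$ (spectator), both scaled to the mass $\mu$. This scaling has unit Jacobian. With an incident wave of amplitude $c$, the wave function is
\begin{equation}
\psi=c+\sum_j\frac1{x_j}\Big[-c\,\ell_j+\int\frac{d^3p}{2\pi^2p^2}\,g_j(p)\,
e^{i\mathbf p\cdot\mathbf y_j-px_j}\Big].
\end{equation}
The contact conditions $\psi\propto1/x_j-1/\ell_j$ give the Skorniakov--Ter-Martirosian equations \cite{STM,Braaten}. With $p=e^t$ and $A=\mathrm{diag}(\ell_j)$, they read
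\begin{equation}
g=c\,v+e^tA(1-K)g .
\label{stm}
\end{equation}
Here $K$ is convolution in $t$ with the matrix that has zero diagonal and
\begin{equation}
K_{jk}(t)=\frac1{\pi\sin2\beta_{jk}}\ln\frac{\cosh t+\sin\beta_{jk}}{\cosh t-\sin\beta_{jk}},
\qquad \int K(t)e^{-st}dt=\kappa(s)\quad(|\re s|<1).
\end{equation}
By a solution we mean one that is bounded as $t\to\pm\infty$ and has only outgoing dimers. In terms of the continuous function $h=Kg-c\,e^{-t}A^{-1}v$, the latter condition is $g_j=h_j/(1-e^{-t}/\ell_j-i0)$. For $a_j>0$, let $r_j$ be the value of $h_j$ at the pole. The pole produces the wave $2r_je^{(iy_j-x_j)/\ell_j}/(x_jy_j)$, whose flux is $(32\pi^2\hbar/\mu)|r_j|^2$.

The behavior at large $t$ is governed by
$\det\lambda=1-\kappa_{12}^2-\kappa_{13}^2-\kappa_{23}^2-2\kappa_{12}\kappa_{13}\kappa_{23}$.
For $\omega>0$, each $\kappa_{jk}(i\omega)$ decreases from a value above 1 to 0, since $\coth x-1/x<\tanh x$ makes its logarithmic derivative negative. Hence $\pm is_0$ are the only imaginary zeros, they are simple, and $\lambda(0)$ has exactly one negative eigenvalue. We normalize the real null vector $w$ of $\lambda(is_0)$ by $w^T\partial_\omega\lambda(i\omega)w=2\pi$ at $\omega=s_0$. As $(1-K)g=O(e^{-t})$, Fourier transformation gives, for some $\delta>0$,
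\begin{equation}
g=w\,(u_+e^{is_0t}+u_-e^{-is_0t})+O(e^{-\delta t}),\qquad t\to+\infty .
\label{uv}
\end{equation}
At $t\to-\infty$, iteration of Eq.~(\ref{stm}) gives $g=cv+c\,e^tA\lambda(0)v+O(te^{2t})$. We can therefore define a constant $D$ by
\begin{equation}
I(T)\equiv\int_T^\infty v^TA^{-1}g\,e^{-t}dt
=c\,v^TA^{-1}v\,e^{-T}+c\,WT+D+o(1),\qquad T\to-\infty .
\label{ir}
\end{equation}

The loss rate follows from two evaluations of $\im\int h^\dagger g\,dt$ over a large interval. The poles give $\pi\sum|r_j|^2$. The definition of $h$ gives $-\im(\bar cD)+\im\int(Kg)^\dagger g\,dt$. Since $K$ is real and symmetric, only pairs of points on opposite sides of an end of the interval contribute to the last term. The lower end gives zero, because $g\to cv$. By Eq.~(\ref{uv}), the upper end gives $|u_-|^2-|u_+|^2$ times $\int_0^\infty t\sin(s_0t)\,w^TK(t)w\,dt=\pi$. Thus
\begin{equation}
\sum_{a_j>0}|r_j|^2+|u_+|^2-|u_-|^2=-\frac1\pi\im(\bar cD).
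\label{flux}
\end{equation}
For $c=0$ this is current conservation, which identifies $|u_+|^2-|u_-|^2$ as the flux into short distances in the same units. The three-body boundary condition is $u_-=zu_+$, where $|z|=e^{-2\eta}$ and $\arg z$ is set by the three-body parameter. For $c=1$, the total loss is $\cL=-\im D/\pi$.

We now construct the reflection. The kernel $K(t)$ is analytic and decays exponentially in the strip $|\im t|<\pi/2-\max\beta_{jk}$. If $g$ solves Eq.~(\ref{stm}) on a horizontal line, then $Kg$ is analytic in a strip of this width around the line, and the equation continues $g_j$ there with poles only at $e^t=1/\ell_j$. By Cauchy's theorem we may lower the line of integration and repeat, as long as no pole is crossed. The dimer poles lie just above the real axis, and the poles of pairs with $a_j<0$ lie at $\im t=\pm\pi$. Hence $g$, together with its asymptotic forms, continues to $-\pi<\im t<0$.

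The function $g^\sharp(t)=\overline{g(\bar t-i\pi)}$ is analytic in the same strip. Since $v$ is even in $\ba$, it solves Eq.~(\ref{stm}) for $-\ba$ with incident amplitude $\bar c$. Its real poles are approached from below, so its dimers are outgoing. Shifting the contour in Eq.~(\ref{ir}) gives $I^\sharp(T)=\overline{I(T-i\pi)}$. With Eq.~(\ref{uv}), we obtain
\begin{equation}
u_+^\sharp=e^{-\pi s_0}\bar u_-,\qquad
u_-^\sharp=e^{\pi s_0}\bar u_+,\qquad
D^\sharp=\bar D+i\pi\bar c\,W .
\label{map}
\end{equation}

Next we show that there is exactly one solution for each choice of $c$ and $u_-$. On the line $\im t=-\pi/2$, Eq.~(\ref{stm}) has no poles. It takes the form $(1-RK)g=c(1-R)v$, where $R=ipA(1+ipA)^{-1}$ and $p=e^{\re t}$. We work in $L^2$ with the weight $e^{-\epsilon|\re t|}$, for small $\epsilon>0$. Replacing $R$ by a step function changes the operator by a compact one and leaves a Wiener--Hopf operator. By the Gohberg--Krein theorem \cite{GK}, a matrix Wiener--Hopf operator with an integrable kernel and an invertible symbol is Fredholm, with index given by the winding number of the determinant of the symbol. Here $\det\lambda(\epsilon+i\omega)$ winds once, gaining $\pi$ at each zero, and the index is 1. The cokernel corresponds, through multiplication by $R$, to solutions with $c=u_\pm=0$.

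Such solutions vanish. Indeed, Eq.~(\ref{flux}) for $g$ and for $g^\sharp$ shows that they have no poles on either edge of the strip. So $g(t-i\pi)$ is a solution of the same kind for $-\ba$, and $g(t-2\pi i)$ is one for $\ba$. If this finite-dimensional space were nonzero, the shift by $2\pi i$ would have an eigenvector in it. But the shift multiplies the Fourier transform by $e^{2\pi\omega}$, which has no eigenvector in $L^2$. The cokernel is thus trivial, and the solutions with arbitrary $c$ form a two-dimensional space. By Eq.~(\ref{flux}), $c=u_-=0$ implies $u_+=0$, so $c$ and $u_-$ are coordinates on this space.

We may therefore write $u_+=\tau c+Su_-$, and $D$ is also linear in $c$ and $u_-$. Equation~(\ref{flux}) gives $|S|\le1$. Applying Eq.~(\ref{map}) to the solution with $c=0$ shows that $S\ne0$, and that the corresponding amplitude for $-\ba$ is
\begin{equation}
S^\sharp=e^{-2\pi s_0}/\bar S .
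\end{equation}
Hence $Sz=e^{-2(\eta+\eta_+)+2i\theta}$ and $S^\sharp z=e^{-2(\eta+\eta_-)+2i\theta}$, with one phase $\theta$ and $\eta_++\eta_-=\pi s_0$.

For $c=1$, the boundary condition gives $u_-=\tau[F(Sz)-1]/(2S)$, where $F(x)=(1+x)/(1-x)$. It follows that
\begin{equation}
-\im D/\pi=E_++\re[(B-iC)F(Sz)]
\label{radial}
\end{equation}
with real constants $E_+$, $B$, $C$, also for $|z|>1$. The reflected solution has $z^\sharp=e^{2\pi s_0}/\bar z$, so that $F(S^\sharp z^\sharp)=-\overline{F(Sz)}$. Equation~(\ref{map}) then yields
\begin{equation}
-\im D^\sharp/\pi=-W-E_++\re[(B+iC)F(S^\sharp z^\sharp)] .
\label{radial2}
\end{equation}
As $z^\sharp$ is arbitrary, Eqs.~(\ref{radial}) and (\ref{radial2}) prove Eq.~(\ref{mirror}). The scaling rules follow from $g(t)\to\xi^2g(t+\ln\xi)$.

If all scattering lengths are negative, there are no dimer terms in Eq.~(\ref{flux}). Then $|S|=1$ and $\cL=|u_+|^2(1-|z|^2)=|\tau|^2\re F(Sz)$. This proves Eq.~(\ref{same}), with $B=|\tau|^2$ evaluated on the negative side.

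To bound $B$, we stay on that side and take the real solution $g$ with $c=0$ and $|u_\pm|=1$. It is $O(te^{2t})$ at $-\infty$ and analytic for $|\im t|<\pi$. Its transform $G(s)=\int g\,e^{-st}dt$ is thus analytic for $0<\re s<2$ and decays as $|\im s|\to\infty$. It continues to $\re s>-\delta$ with the pole terms $wu_\pm/(s\mp is_0)$, and Eq.~(\ref{stm}) becomes
\begin{equation}
G(s+1)=A\lambda(s)G(s).
\label{diff}
\end{equation}
For this solution $D=f(1)$, where $f(s)=v^TA^{-1}G(s)$. We add an arbitrary complex multiple of it to the solution with $c=1$, $u_-=0$, and compare the cross terms in Eq.~(\ref{flux}). This gives $|f(1)|=2\pi|\tau|$, so $B=f(1)^2/4\pi^2$.

Although $G$ is unknown, the form $P(s)=G(1-s)^TA^{-1}G(s)$ can be found exactly. Since $\lambda$ is even and symmetric, Eq.~(\ref{diff}) gives $P(s+1)=G(-s)^T\lambda(s)G(s)=P(s)$. Modulo 1, the only poles of $P$ are $\pm is_0$. The residue at $is_0$ is $u_+u_-w^T\lambda'(-is_0)w=2\pi i$, and the other is its negative. Finally, $P\to0$ as $|\im s|\to\infty$. Liouville's theorem gives
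\begin{equation}
P(s)=\frac{4\pi^2\sinh2\pi s_0}{\cos2\pi s-\cosh2\pi s_0}.
\label{P}
\end{equation}

The matrix $-\lambda(0)$ defines a Lorentzian scalar product. In it, the real vectors $v$ and $G(0)$ are timelike, with squares $W$ and $-P(0)=4\pi^2\coth\pi s_0$, and their product is $-f(1)$. The reverse Cauchy--Schwarz inequality gives $B\ge W\coth\pi s_0$, the lower bound in Eq.~(\ref{bounds}). Equality holds exactly when $G(0)$ is parallel to $v$.

For the upper bound, note that $|P(\frac12+i\omega)|=\sum_j|G_j(\frac12+i\omega)|^2/|\ell_j|$. The ordinary Cauchy--Schwarz inequality and Eq.~(\ref{diff}) give
$|f(\frac12+i\omega)f(\frac32+i\omega)|\le\sqrt{Q(\omega)}\,|P(\frac12+i\omega)|$.
Since $f$ is bounded and analytic between these two lines, the Poisson inequality for the strip yields
\begin{equation}
\ln f(1)^2\le\int_{-\infty}^\infty\frac{d\omega}{\cosh\pi\omega}\,
\ln\Big[\sqrt{Q(\omega)}\,\big|P(\tfrac12+i\omega)\big|\Big].
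\end{equation}
We substitute $x=\sinh\pi\omega$ and use $\int_{-\infty}^\infty\ln(x^2+b^2)\,dx/(1+x^2)=2\pi\ln(1+b)$ with $b=\cosh\pi s_0$. The term containing $P$ becomes $\ln[4\pi^2\coth(\pi s_0)\tanh^2(\pi s_0/2)]$, which completes the proof of Eq.~(\ref{bounds}).

The known formulas provide a check. For equal masses and scattering lengths, or for two identical bosons with $a_3=0$, symmetry makes $G$ parallel to $v$, so $B=W\coth\pi s_0$. Equation~(\ref{same}) then reproduces the total rates of Refs.~\cite{Petrov,Helfrich}. For equal masses $m$ and equal scattering lengths $a$, Eq.~(\ref{W}) gives the familiar prefactor $32\pi^2\hbar W/\mu=128\pi^2(4\pi-3\sqrt3)\hbar a^4/m$.

Three consequences hold at every fixed ratio of positive scattering lengths. First, the minima of $\cL(\xi\ba)/\xi^4$ and the resonances of $\cL(-\xi\ba)/\xi^4$ are separated in $\xi$ by exactly the factor $e^{\pi/2s_0}$. Second, averaging Eq.~(\ref{same}) over $\theta$ gives a sum rule that contains only two-body data,
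\begin{equation}
\langle L_3(-\ba)\rangle-\langle L_3(\ba)\rangle=32\pi^2\hbar W/\mu .
\label{sum}
\end{equation}
Third, $B\tanh\pi s_0\le\cL(\ba)+W\le B\coth\pi s_0$ for all $\theta$ and $\eta$. With three interacting pairs, $s_0$ is at least its equal-mass value $1.00624$ \cite{Efimov,DIncao}. One value of the rate on the positive side therefore fixes $B$ to within $0.4\%$, with no knowledge of the short-distance physics.

For two identical bosons and an impurity, $B$ can be found when the scattering lengths are widely separated. This part uses leading-order matched asymptotics, and we claim no uniform error bound. Let $a_1=a_2=a$ and $a_3=a'$ have the same sign, taken negative in the calculation. We put $\lambda_1=1-\kappa_{12}$ and $\Delta=\lambda_1-2\kappa_{13}^2$. Their imaginary zeros are $\pm i\sigma$ and $\pm is_0$, where $\sigma<s_0$ is the Efimov exponent for two interacting pairs.

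For $|a'|\gg|a|$, consider $H=\lambda(0)G(0)=A^{-1}G(1)$. Between the two scales $g_3=O(p)$, so $G_3(1)$ grows at most logarithmically and $H_3\to0$. Then $P(0)\simeq2H_1^2/\Delta(0)$ and $f(1)\simeq2aa'H_1$, which gives
\begin{equation}
B\simeq2\,|\Delta(0)|\,a^2a'^2\coth\pi s_0 .
\label{large}
\end{equation}

For $|a'|\ll|a|$, Eq.~(\ref{diff}) becomes scalar in each of two overlapping regions. We introduce the positive functions $N_1=\lambda_1(i\omega)/(\omega^2-\sigma^2)$ and $N_2=\Delta(i\omega)/[(\omega^2-s_0^2)N_1]$, and set
\begin{equation}
X_n(s)=\exp\Big[-\int_0^\infty\frac{\sin2\pi s\;\ln N_n(\omega)}{\cosh2\pi\omega-\cos2\pi s}\,d\omega\Big],
\qquad0<\re s<1 .
\end{equation}
By the Plemelj formula, the boundary values obey $X_n(1+i\omega)=N_n(\omega)X_n(i\omega)$. Below, $\Gamma(x\pm y)$ denotes the product of both factors. For $p\ll1/|a'|$ we set $g_3=0$ and find
\begin{equation}
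G_1\propto|\ell_1|^s\,\Gamma(s\pm i\sigma)X_1(s).
\end{equation}
The ratio of the residues at $i\sigma$ and $-i\sigma$ is the reflection amplitude $S_{\rm out}$ of this region. For $p\gg1/|a|$ we set $1/\ell_1=0$. Then $G_1=\kappa_{13}G_3/\lambda_1$ and $G_3(s+1)=\ell_3(\Delta/\lambda_1)G_3(s)$, which is solved by
\begin{equation}
G_3\propto|\ell_3|^s\,\Gamma(s\pm is_0)\,\Gamma(1-s\pm i\sigma)\sin[\pi(s+is_0)]\,X_2(s).
\end{equation}
The sine removes the pole at $-is_0$. This solution thus has $\eta=\infty$, where the rate equals $B$. The poles of its $G_1$ at $\pm i\sigma$ give the waves in the overlap region, and impose $z_{\rm eff}=-G_3(-i\sigma)/G_3(i\sigma)$ on the first region. Therefore $S_{\rm out}z_{\rm eff}=\rho e^{2i\chi}$, with
\begin{equation}
\rho=\frac{\sinh\pi(s_0-\sigma)}{\sinh\pi(s_0+\sigma)},\qquad
\chi=\sigma\ln\frac{\ell_1}{\ell_3}
+\arg\frac{\Gamma(1+2i\sigma)^2X_1(i\sigma)}{\Gamma(i\sigma\pm is_0)X_2(i\sigma)} .
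\end{equation}
The rate of the first region is $W\coth(\pi\sigma)\re F(\rho e^{2i\chi})$. Using $(1-\rho)/(1+\rho)=\tanh\pi\sigma/\tanh\pi s_0$, we arrive at
\begin{equation}
B\simeq\frac{W\tanh\pi s_0}{\tanh^2\pi\sigma\,\cos^2\chi+\tanh^2\pi s_0\,\sin^2\chi}.
\label{small}
\end{equation}
Equations~(\ref{large}) and (\ref{small}) contain no adjustable parameter. The second reaches the lower bound in Eq.~(\ref{bounds}) whenever $\cos\chi=0$, for every mass ratio.

For Rb-Rb-Cs, Eq.~(\ref{W}) gives $W\approx0.239a^4+10.62a^3a'+6.38a^2a'^2$. With $a\approx650\,a_0$ \cite{Takekoshi} and $a'\approx100\,a_0$, the right side of Eq.~(\ref{sum}) is $9.9\times10^{-25}\,$cm$^6$s$^{-1}$. This is 8.5 times its value without the Rb-Rb interaction, although $a'/a$ is only 0.15. The $L_3$ of Ref.~\cite{Spethmann} corresponds to $B\approx1.05\,W$, close to the lower bound. At this $B$, no change of the three-body parameter or of $\eta$ shifts $L_3$ by more than $8\times10^{-27}\,$cm$^6$s$^{-1}$, which is below the experimental error. These numbers are only indicative, because $a'$ is comparable to the van der Waals length and the gas was not at zero temperature. Quantitative tests require all scattering lengths to be large, as in three-component $^6$Li \cite{Braaten}.

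In conclusion, the analytic theory of threshold recombination extends beyond a single scattering length. Equations~(\ref{mirror})--(\ref{bounds}) and (\ref{sum}) are exact in zero-range theory for arbitrary masses. They reduce the total loss with several open dimer channels to a problem with none. At intermediate ratios of the scattering lengths we have bounded $B$ but not found it in closed form, and the offset of $\theta$ and the individual coefficients for mixed signs remain to be evaluated. Single-atom experiments, which isolate one loss channel, are well suited to testing these relations.

\end{document}
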